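\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}
\newcommand{\OO}{\mathcal O}

\title[Diophantine quintuples in polynomial and quadratic rings]
{There Is No Polynomial Diophantine Quintuple, and There Are Only
Finitely Many in Imaginary Quadratic Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Diophantine $m$-tuple in a ring consists of $m$ distinct nonzero
elements such that $uv+1$ is a square for any two of them.
We determine all irregular Diophantine quadruples of complex
polynomials, not all constant, and deduce that there is no such
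quintuple. We also prove that the rings of integers of all imaginary
quadratic fields together contain only finitely many irregular
Diophantine quadruples and only finitely many Diophantine quintuples.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Diophantine $m$-tuple} in an integral domain of characteristic
zero is a set of $m$ distinct nonzero elements such that $uv+1$ is a
square in the domain for any two of them. In a polynomial ring we also
require that not all the elements be constant. The oldest example in
integers is Fermat's $\{1,3,8,120\}$.

Suppose that $ab+1=r^2$, $ac+1=s^2$ and $bc+1=t^2$. The equation
\begin{equation}\label{eq:regular}
 (a+b-c-d)^2=4(ab+1)(cd+1)
\end{equation}
is symmetric in $a,b,c,d$. Its solutions in $d$ are the
\emph{regular roots}
\begin{equation}\label{eq:roots}
 d_\pm=a+b+c+2abc\pm2rst
\end{equation}
of $(a,b,c)$, and each of $ad_\pm+1$, $bd_\pm+1$, $cd_\pm+1$ is a
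square \cite{AHS}. A Diophantine quadruple is \emph{regular} if it
satisfies \eqref{eq:regular}, and \emph{irregular} otherwise. A triple
having $0$ as a regular root is an \emph{Euler triple}.

In positive integers, Dujella \cite{Dujella} showed that the number of
quintuples is finite, and He, Togb\'e and Ziegler \cite{HTZ} showed
that it is zero. He and Togb\'e \cite{HT} recently proved that the
number of irregular quadruples is finite. Much less has been known in
rings that cannot be ordered.

\begin{problem}
In $\mathbf C[X]$, and in the ring of integers $\OO_K$ of an imaginary
quadratic field $K$, which Diophantine quadruples are irregular, and
how many Diophantine quintuples are there?
\end{problem}

The best bounds on the size of a tuple have been $m\leq7$ in
$\mathbf C[X]$, due to Dujella and Jurasi\'c \cite{DJ} (see also
\cite{TsangYip}), and $m\leq42$ in $\OO_K$, due to Ad\v{z}aga
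\cite{Adzaga}. Dujella and Jurasi\'c also found the irregular
quadruples
\begin{equation}\label{eq:exceptional}
 \left\{a,\ \frac{r^2-1}{a},\ \frac{\zeta r^2-1}{a},\
 \frac{\zeta^2r^2-1}{a}\right\},\qquad
 a^2=-\frac34,\quad \zeta^2+\zeta+1=0,
\end{equation}
where $r$ is any nonconstant polynomial. We call these
\emph{exceptional}. We prove the following two theorems.

\begin{theorem}\label{thm:poly}
Let $k$ be an algebraically closed field of characteristic zero.
Every Diophantine quadruple in $k[X]$ is regular or exceptional.
There is no Diophantine quintuple in $k[X]$.
\end{theorem}

\begin{theorem}\label{thm:quad}
There is an absolute constant $C$ with the following property. For
every imaginary quadratic field $K$, all elements of an irregular
Diophantine quadruple or of a Diophantine quintuple in $\OO_K$ have
absolute value at most $C$. In particular there are only finitely many
such sets altogether, and for all but finitely many $K$ there is no
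Diophantine quintuple in $\OO_K$.
\end{theorem}

Our proof uses a limiting argument and gives no value of $C$. It
therefore does not decide whether a given ring, such as
$\mathbf Z[i]$, contains a quintuple.

Theorem~\ref{thm:quad} becomes false if $uv+1$ is replaced by $uv+4$.
Indeed, if $r^2+rs+s^2=4$, then $(r^2-4)(s^2-4)+4=(rs+2)^2$ and
$-3(r^2-4)+4=(r+2s)^2$. By symmetry,
\[
 \{1,\ -3,\ r^2-4,\ s^2-4,\ (r+s)^2-4\}
\]
has the modified property. Taking $r=2m-2ni$ and $s=4ni$ with
$m^2-3n^2=1$ gives infinitely many such quintuples in $\mathbf Z[i]$.

Our starting point is the idea of He and Togb\'e \cite{HT}. An
extension of $\{a,b,c\}$ is a common term of two Pell sequences, and
its indices satisfy a congruence modulo $c$. They rewrite this
congruence in terms of the smaller regular root, and follow the descent
of \cite{HTZ} until the congruence becomes an equality. This forces the
indices to exceed a power of $c$, whereas linear forms in logarithms
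bound them by a power of $\log c$.

In \cite{HT} the resulting equalities are refuted by inequalities
between positive integers, and the initial terms of the sequences are
taken from \cite{Dujella,FM}. Neither is available here. We determine
the initial terms directly. We then show that the equalities which
survive confine the triple to an algebraic curve. On a curve, the
congruences modulo all powers of $c$ bound the indices
(Lemma~\ref{lem:finite}), and a comparison of degrees finishes the
argument.

Table~\ref{tab:known} lists earlier results. The polynomial papers in
it use the congruence method of Dujella and Peth\H{o} \cite{DP}, as we
do. Ad\v{z}aga, Filipin and Franu\v{s}i\'c \cite{AFF} studied the Pell
equations and the associated linear form over $\mathbf Z[i]$. In real
quadratic rings quintuples do exist; see \cite{DFP}.

\begin{table}[htbp]
\caption{Earlier results in polynomial and imaginary quadratic rings.}
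\label{tab:known}
\centering
\begin{tabular}{@{}llc@{}}
\hline
Ring & Result & References\\
\hline
$\mathbf Z[X]$ & every quadruple is regular & \cite{DF}\\
$\mathbf R[X]$, $\mathbf Z[i][X]$ & every quadruple is regular
 & \cite{FJ1,FJ2}\\
$\mathbf C[X]$ & $m\leq11$, then $m\leq7$ & \cite{DL,DJ}\\
$\mathbf Z[i]$ & extensions of $\{n-1,n+1,4n\}$ determined & \cite{Fr1}\\
$\mathbf Z[\sqrt{-D}]$, $D\neq2$ & no quintuple contains $\{1,3\}$
 & \cite{Fr2}\\
$\OO_K$ & $m\leq42$ & \cite{Adzaga}\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:degree} places both theorems in one framework.
Sections~\ref{sec:pell} and~\ref{sec:initial} treat the Pell
sequences, their initial terms and their indices.
Sections~\ref{sec:equal} and~\ref{sec:unequal} rule out a
counterexample according to the shape of $\{a,b,c\}$. The logarithmic
estimate and the proofs of the theorems are in Section~\ref{sec:log}.

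\section{Degrees and descent}\label{sec:degree}

We work in one of two settings. Each provides a domain $A$ in which the
Diophantine tuples lie, a ring $R$ with a degree function, a field
$k\subset R$ of \emph{constants}, and a ring $I$ of \emph{indices}.

\smallskip
\noindent\emph{Setting} (P). Here $k$ is algebraically closed of
characteristic zero, $A=R=k[X]$ with the usual degree, and
$I=\mathbf Z$.

\smallskip
\noindent\emph{Setting} (Q). Here we are given irregular Diophantine
quadruples $\{a_\nu,b_\nu,c_\nu,d_\nu\}$ in imaginary quadratic rings
$\OO_{K_\nu}$, for $\nu\geq1$, such that
\begin{equation}\label{eq:sequence}
 |a_\nu|\leq|b_\nu|\leq|c_\nu|\leq|d_\nu|,\qquad
 1<|c_\nu|\to\infty,\qquad \log|d_\nu|\ll(\log|c_\nu|)^4.
\end{equation}
Fix a nonprincipal ultrafilter $\mathcal U$. Let $A$ be the
ultraproduct of the rings $\OO_{K_\nu}$, and let $I\subset A$ be the
ultrapower of $\mathbf Z$. For nonzero $u=(u_\nu)\in A$ put
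\[
 \deg u=\lim_{\mathcal U}\frac{\log|u_\nu|}{\log|c_\nu|}\in[0,\infty].
\]
Let $S$ be the set of elements of degree zero. The degree extends to
$S^{-1}A$. Let $R\subset S^{-1}A$ consist of $0$ and the elements of
finite degree, and let $k$ consist of $0$ and those of degree zero.
The following facts hold because they hold in every $\OO_K$.
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item $A\cap\mathbf Q=\mathbf Z$.
\item If $p\in A$ is nonzero and $p^2+1$ is a square in $A$, then
$p^2=-1$.
\item If $u$ is a unit of $A$ and $u+1$ is a square in $A$, then
$u=-1$.
\end{enumerate}
For (Q2), note that $2p=u-u^{-1}$ for a unit $u$. Both (Q2) and (Q3)
then follow by inspecting the roots of unity of orders $1,2,3,4,6$.

\smallskip
In both settings we put $\deg0=-\infty$. For $u,v\in R$ we have
\[
 \deg uv=\deg u+\deg v,\qquad \deg(u+v)\leq\max\{\deg u,\deg v\},
 \qquad \deg u\leq0\iff u\in k.
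\]
Hence a divisor of a nonzero constant is constant, and a nonconstant
element is transcendental over $k$. In particular, if $p\in R$ and
$p^2+1$ is a square, then $p\in k$.

Unless stated otherwise, congruences in (Q) are taken in $S^{-1}A$.
Elements of $R$ that are congruent there modulo $q\in R$ are congruent
in $R$. In both settings, two elements of degree less than $\deg q$
that are congruent modulo $q$ are equal. We write $\OO=A\cap R$, and
``square'' means square in $A$.

The first two lemmas extend facts that are standard for polynomials
\cite{DF,DJ}. We use the identities
\begin{equation}\label{eq:product}
 d_+d_-=(c-a-b)^2-4(ab+1),\qquad ad_\pm+1=(rs\pm at)^2.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $a,b,c\in\OO$ be nonzero, not necessarily distinct, with $ab+1$,
$ac+1$, $bc+1$ squares. Suppose that $\deg a\leq\deg b\leq\deg c$ and
$c\notin k$. Then one regular root has degree $\deg abc$, and the other
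root $e$ satisfies
\[
 \deg e\leq\deg c-\deg ab,
\]
with equality if $\deg b<\deg c$. If $\deg b=\deg c$, then $e=0$ or
$a,e\in k$.
\end{lemma}

\begin{proof}
Both roots have degree at most $\deg abc$. If $r\neq0$, their
difference $4rst$ has exactly this degree. If $r=0$, then $a,b\in k$
and both roots equal $a+b-c$. The rest follows from \eqref{eq:product}.
\end{proof}

We call $e$ the \emph{lower root} of $(a,b,c)$.

\begin{lemma}\label{lem:const}
Let $p,g,q\in\OO$, with $p\in k^\times$, $g\in k$ and $q\notin k$.
Suppose that $pq+1=\rho^2$, $gq+1=v^2$ and $pg+1=h^2$.
\begin{enumerate}
\item If $g\neq0,p$, then we are in \textup{(Q)}, and $\rho v$ is not
congruent modulo $q$ to an element of degree less than $\deg q$.
\item We have $\rho v\in k(q)$ only if $g=p$. If $h\rho v\in k(q)$,
then $g=p$ in \textup{(P)}, and $pg=-1$ in \textup{(Q)}.
\item Let $p',g',\rho',v'$ be a second such system with the same $q$,
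and let $\kappa,\kappa'\in k$. If
$\kappa\rho v-\kappa'\rho'v'\in k(q)$, then either both terms lie in
$k(q)$, or the two terms are equal, $\kappa^2=\kappa'^2$ and
$\{p,g\}=\{p',g'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $pg=\kappa^2$ with $\kappa\in k$, then
$(\kappa\rho-pv)(\kappa\rho+pv)=p(g-p)$ is a nonzero constant. This
gives $\rho\in k$, which is false. Thus $k$ is not algebraically
closed, and for every $\kappa\in k$ the product
\[
 (\rho v+\kappa q)(\rho v-\kappa q)=(pg-\kappa^2)q^2+(p+g)q+1
\]
has degree $2\deg q$. Hence $\deg(\rho v+\kappa q)=\deg q$. For
$\kappa\notin k$ this degree is larger.

(ii) The polynomial $(pq+1)(gq+1)$ in $q$ is a square only if $g=p$.
So $h\rho v\in k(q)$ gives $g=p$ or $pg=-1$. Now use (i) in (P), and
(Q2) in (Q).

(iii) The squares of both terms lie in $k[q]$. If the difference of the
terms is nonzero, their sum therefore lies in $k(q)$ as well. If the
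terms are equal and nonzero, compare their squares.
\end{proof}

By (i), a Diophantine tuple in (P) contains at most one constant. The
next lemma is a gap principle of the kind used in \cite{Dujella,DJ}.

\begin{lemma}\label{lem:gap}
Let $\{a,b,c,d\}\subset\OO$ be an irregular Diophantine quadruple with
$\deg a\leq\deg b\leq\deg c\leq\deg d$. Then either
\[
 \deg d\geq2\deg a+3\deg c,
\]
or we are in \textup{(P)} and the quadruple is exceptional. In an
exceptional quadruple, the constant $a$ is the lower root of each
triple containing it.
\end{lemma}

\begin{proof}
We may assume that $c\notin k$. Write $ad+1=x^2$, $bd+1=y^2$,
$cd+1=z^2$. Choose signs so that the lower roots of $(a,c,d)$ and
$(b,c,d)$ are
\[
 e_a=a+c+d+2acd-2sxz,\qquad e_b=b+c+d+2bcd-2tyz.
\]
Then $e_a-e_b+a-b=2z\Omega$, where $\Omega=(a-b)z-sx+ty$. Also
\[
 (sx)^2-(ty)^2=(a-b)\bigl((a+b)cd+c+d\bigr).
\]
If $\Omega=0$, this gives $2sxz=2acd+a-b+c+d$. Then $e_a=b$, contrary
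to irregularity. Therefore
\[
 \tfrac12\deg cd=\deg z\leq\max\{\deg b,\ \deg d-\deg ac\}.
\]
So the stated inequality holds unless $\deg b=\deg c=\deg d$.

In the latter case $\{b,c,d\}$ is Euler by Lemma~\ref{lem:descent}.
Choosing signs afresh, we have $d=b+c+2t$. If $a\notin k$, all four
triples are Euler. Then $c+d=2(a+b)$ and $a+b=2(c+d)$, so $a+b=0$.
Likewise $a+c=0$, which is impossible.

Hence $a$ and the lower root $e$ of $(a,b,c)$ are constant. By
\eqref{eq:product} we may choose the sign of $s$ so that $h=at-rs$
satisfies $h^2=ae+1$. Now
\[
 x^2-(r+s)^2=2h-1\in k.
\]
Since $x\notin k$, we get $h=1/2$ and $x^2=(r+s)^2$. By (Q1) we are in
(P). From $(rs+\frac12)^2=a^2t^2=(r^2-1)(s^2-1)+a^2$ we obtain
\[
 (s-\zeta r)(s-\zeta^2r)=a^2+\tfrac34.
\]
Since $r\notin k$, both sides vanish. This gives
\eqref{eq:exceptional}, and $ae=-3/4$ gives $e=a$. The last assertion
follows by symmetry.
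\end{proof}

\section{Pell equations and congruences}\label{sec:pell}

Let $p,q,w_0\in A$ with $pq\neq0$, and suppose that
\[
 pq+1=\rho^2,\qquad pw_0+1=x_0^2,\qquad qw_0+1=z_0^2.
\]
Define solutions of the Pell equation $pz^2-qx^2=p-q$ by
\[
 x_{j\pm1}=\rho x_j\pm pz_j,\qquad z_{j\pm1}=\rho z_j\pm qx_j.
\]
Then $x_j^2=pw_j+1$ and $z_j^2=qw_j+1$, where
\[
 w_{j\pm1}=p+q+w_j+2pqw_j\pm2\rho x_jz_j.
\]
In (Q) these sequences are defined coordinatewise for all $j\in I$. We
call $(w_j)_{j\in I}$ the \emph{$(p,q)$-chain} through $w_0$. The two
neighbours of $w_j$ are the regular roots of $(p,q,w_j)$, and
\begin{equation}\label{eq:recurrence}
 w_{j+1}+w_{j-1}=4pqw_j+2(p+q+w_j).
\end{equation}
Changing the sign of $\rho$, $x_0$ or $z_0$ reverses the chain. We
shift and reverse the indexing freely. An index is \emph{finite} if it
lies in $\mathbf Z$.

The following is a form of the congruences of \cite{DP,Dujella}.

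\begin{lemma}\label{lem:cong}
In the ring $A$ we have $z_j\equiv z_0\pmod{2q}$ for even $j$, and
$z_j\equiv\rho z_0+qx_0\pmod{2q}$ for odd $j$. For all $j\in I$,
\begin{equation}\label{eq:cong}
 w_j\equiv w_0+pj^2+2j\rho x_0z_0
 \equiv pj(j+1)+(j+1)w_0-jw_{-1}\pmod q.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to argue in each coordinate. The first assertion follows
from $z_{j+2}=z_j+2q(pz_j+\rho x_j)$. The three expressions in
\eqref{eq:cong} agree modulo $q$ at $j=0,-1$, and each has second
difference $2p$ modulo $q$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $p,q,w_0\in\OO$, with $\deg p\leq\deg q$ and $q\notin k$. Let
$n\geq1$ be finite.
\begin{enumerate}
\item If $pw_0\notin k$ and $\deg w_{-1}\leq\deg q$, then
$\deg w_n=\deg w_0+n\deg pq$.
\item If $p,w_0\in k$, then $\deg w_{\pm n}=n\deg q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the term $4pqw_j$ in \eqref{eq:recurrence} dominates at each
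step. In (ii), $w_1$ and $w_{-1}$ have degree at most $\deg q$, and
their product has degree $2\deg q$ by \eqref{eq:product}. Apply (i)
starting from $w_{\pm1}$.
\end{proof}

We also need the corresponding estimate in a single ring $\OO_K$. For a
$(p,c)$-chain put
\[
 \beta=\rho+p\sqrt{c/p},\qquad \xi_j=z_j+x_j\sqrt{c/p},\qquad
 \tilde\xi_j=z_j-x_j\sqrt{c/p}.
\]
Then $\xi_j=\xi_0\beta^j$, $\tilde\xi_j=\tilde\xi_0\beta^{-j}$ and
$\xi_j\tilde\xi_j=1-c/p$.

\begin{lemma}\label{lem:arch}
Let $\{p,c,d\}$ be a Diophantine triple in $\OO_K$ with
$|p|\leq|c|\leq|d|$ and $|c|>1$. Put
$B=\max\{|\beta|,|\beta|^{-1}\}$. Then $|c|^{1/2}\leq B\leq3|c|$. After
a shift, the $(p,c)$-chain through $d$ has $1\leq|\xi_0|\leq3|c|$ and
$|z_0|\leq3|c|$. For any indexing, if $d=w_j$, then
\[
 |j|\log B=\log|z_j|+O\bigl(\log|c|+\log(1+|z_0|)\bigr)
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
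The bounds for $B$ follow from $|\beta-\beta^{-1}|=2|pc|^{1/2}$. We have
$|c|^{-1}\leq|\xi_i\tilde\xi_i|\leq2|c|$ for all $i$. Shifting so that
$1\leq|\xi_0|\leq B$ proves the second assertion. The last follows from
\[
 |z_i|\leq\max\{|\xi_i|,|\tilde\xi_i|\}\leq2|z_i|+(2|c|)^{1/2}
\]
for $i=0,j$, together with $|z_j|\geq1$.
\end{proof}

\section{Initial terms and index bounds}\label{sec:initial}

In (P), a \emph{counterexample} is a Diophantine quadruple that is
neither regular nor exceptional. In (Q), it is the irregular quadruple
in $A$ defined by \eqref{eq:sequence}. Until the end of
Section~\ref{sec:unequal} we fix a counterexample $\{a,b,c,d\}$, with
$\deg a\leq\deg b\leq\deg c\leq\deg d$ and $cd+1=z^2$. Then
$a,b,c\in\OO$ and $c\notin k$. The degree of $d$ may be infinite. In
any case Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:gap}
 \deg d\geq3\deg c.
\end{equation}

Let $e$ be the lower root of $(a,b,c)$. An element is \emph{small} if
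its degree is less than $\deg c$. Congruences are modulo $c$ unless
another modulus is given. The $(a,c)$-chain and the $(b,c)$-chain
through $d$ are the \emph{first} and \emph{second} chains, and $j$ and
$l$ denote the indices of $d$ in them.

\begin{lemma}\label{lem:seed}
For $p\in\{a,b\}$, the $(p,c)$-chain through $d$ can be indexed so that
$w_0$ is small and either the index of $d$ is even, or it is odd and
$pw_0\in k$. Whenever both chains have $w_0\in R$, we have $j,l\in k$
and
\begin{equation}\label{eq:compare}
 |j|\leq C_1(|l|+1),\qquad |l|\leq C_1(|j|+1)
\end{equation}
for some $C_1\in\mathbf Z$.
\end{lemma}

\begin{proof}
In (Q), Lemma~\ref{lem:arch} and \eqref{eq:sequence} show that each
chain meets $R$, and they prove the last assertion. In (P) these facts
are trivial.

Start from $w_0\in R$. If $w_0$ is not small, then by
Lemma~\ref{lem:descent} it has a neighbour of degree at most
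$\deg w_0-\deg c$. After finitely many shifts, $w_0$ is small. If the
index of $d$ is now odd and $pw_0\notin k$, shift once more, to the
lower root of $(p,w_0,c)$. This root is small.
\end{proof}

Fix such indexings. We call $w_0$ the \emph{seed}, and we call the
chain \emph{even} or \emph{odd} according to the index of $d$. This
index is nonzero. If $z$ is congruent to a small element $z_*$, then
$z_*$ is unique, and we put $d_0=(z_*^2-1)/c$. Otherwise we say that
$d_0$ does not exist. Lemmas~\ref{lem:cong} and~\ref{lem:const}(i) give
the following at once.

\begin{lemma}\label{lem:residue}
Let $g$ be the seed of the $(p,c)$-chain, and let $\rho^2=pc+1$.
\begin{enumerate}
\item If the chain is even, then $d_0=g$.
\item If it is odd and $g=0$, then $z\equiv\pm\rho$. If also $p$ is
small, then $d_0=p$.
\item If it is odd and $g=p$, then $d_0=0$.
\item If it is odd and $g\neq0,p$, then $d_0$ does not exist.
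\end{enumerate}
\end{lemma}

The next lemma allows us to compare degrees in (Q).

\begin{lemma}\label{lem:finite}
Suppose that both chains have $w_0\in R$, and that these two terms, as
well as $a$ and $b$, are algebraic over $k(c)$. Then $j$ and $l$ are
finite, and $d\in\OO$.
\end{lemma}

\begin{proof}
Only (Q) needs proof. Shifting by at most one step, we may assume that
$j=2m$ and that $l$ is even. The binomial series gives
\[
 \bigl(1+2u+2\sqrt{u+u^2}\bigr)^m=T_m(u)+U_m(u)\sqrt{u+u^2},
\]
where the coefficients of the power series $T_m,U_m$ are polynomials in
$m$ over $\mathbf Q$. For an ordinary integer $m$ we have
$T_m,U_m\in\mathbf Z[u]$, and in the first chain
\[
 z_{2m}=z_0T_m(ac)+csx_0U_m(ac).
\]
We may assume that $z_{2m}=z$. For finite $N$, let $Z_N\in R$ be the
right-hand side with $T_m,U_m$ truncated modulo $u^N$. Arguing in each
coordinate, we get $z\equiv Z_N\pmod{c^N}$. The second chain gives
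$W_N$ in the same way, so $Z_N-W_N\in c^NR$.

All the $Z_N$ and $W_N$ lie in the finite extension $F$ of $k(c)$
generated by $a,b,s,t$ and the values $x_0,z_0$ of the two chains.
Since $c$ is not a unit of $R$, the fraction field of $R$ has a
valuation that is nonnegative on $R$ and positive at $c$. Its
restriction to $F$ is a place above $c=0$. This place comes from an
embedding of $F$ in the field $\mathcal P$ of Puiseux series in $c$
over $\bar k$. Under this embedding, elements of $R\cap F$ have
nonnegative order. Hence $Z_N-W_N\to0$ in $\mathcal P$.

Define $\theta=(\beta^2)^m\in\mathcal P$ by the binomial series, and put
$\xi=\xi_0\theta$ and $\tilde\xi=\tilde\xi_0\theta^{-1}$. Define
$\eta,\tilde\eta$ likewise from the second chain. Letting $N\to\infty$,
we obtain
\begin{equation}\label{eq:formal}
 \xi+\tilde\xi=\eta+\tilde\eta,\qquad
 \xi\tilde\xi=1-c/a\neq1-c/b=\eta\tilde\eta.
\end{equation}

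Let $L$ be the algebraic closure of $k(c)$ in $\mathcal P$. The four
elements in \eqref{eq:formal} are nonzero, and their logarithmic
derivatives with respect to $c$ lie in $L$. Elements of this kind that
are distinct modulo $L^\times$ are linearly independent over $L$. This
classical fact follows by differentiating a shortest relation, since
the constants of $\mathcal P$ lie in $L$.

If $\theta\notin L$, then $\xi$ and $\tilde\xi$ are distinct modulo
$L^\times$. The first equation in \eqref{eq:formal} then forces
$\{\xi,\tilde\xi\}=\{\eta,\tilde\eta\}$, contrary to the second.
Thus $\theta\in L$, and $d\theta/\theta=2m\,d\beta/\beta$ in the
function field $\bar k(c,\beta,\theta)$. As $s\notin k$, the function
$\beta$ has a zero. Taking residues there gives $m\in\mathbf Q$. So $j$
is finite by (Q1), and $l$ is finite by \eqref{eq:compare}.
\end{proof}

\section{Triples with two elements of largest degree}\label{sec:equal}

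In this section $\deg b=\deg c$. By Lemma~\ref{lem:descent}, either
$a\notin k$ and $e=0$, or $a,e\in k$.

\subsection{Euler triples without a constant}

\begin{proposition}\label{prop:euler}
No counterexample has $\deg b=\deg c$ and $a\notin k$.
\end{proposition}

\begin{proof}
Since $e=0$, we may take $2s=a+c-b$ and $2t=b+c-a$. Then $s\equiv-t$,
and $a-b\equiv2s$ is invertible modulo $c$.

We first show that both chains contain $0$. An odd chain has seed $0$.
Suppose that one chain is odd and that the other, the $(p,c)$-chain, is
even with seed $g$. Lemma~\ref{lem:residue}(ii) lets us write
$z_0=\rho+\kappa c$ in the even chain, and $\kappa\in k$ by degrees.
Then
\[
 g=p+2\kappa\rho+\kappa^2c,\qquad x_0^2-(p+\kappa\rho)^2=1-\kappa^2.
\]
If $\kappa=\pm1$, then $g$ is a neighbour of $0$. Otherwise $x_0\in k$,
so $g=0$.

Suppose that both chains are even and $d_0\neq0$. As $a,b\notin k$, we
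have $d_0\neq a,b$. So $\{a,b,c,d_0\}$ is an irregular quadruple, and
it is exceptional by Lemma~\ref{lem:gap}. Thus we are in (P),
$\deg a=\deg c$, and both chains can be indexed with
$w_{-1}=w_0=d_0\in k$. Then $w_{-1-n}=w_n$, and $\deg w_n=2n\deg c$ for
$n\geq0$. Hence $d=w_n$ with the same $n\geq1$ in both chains. Now
\eqref{eq:cong} gives $(a-b)n(n+1)\equiv0$, which is false.

We may therefore index both chains with $w_0=0$, taking $w_{-1}=b$ in
the first and $w_{-1}=a$ in the second. If a chain has $w_1=0$, then
$w_i=w_{1-i}$, and we take the index of $d$ in it to be negative. By
\eqref{eq:cong},
\begin{equation}\label{eq:euler}
 a(j^2+j+l)-b(l^2+l+j)\in kc.
\end{equation}
If $l=-j$, this gives $j=0$. If $l=j$, it gives $j=-2$, so $d$ is a
neighbour of $b$ and the quadruple is regular. Hence $j^2\neq l^2$.

If $a$ is small, substitute $b\equiv a-2s$. We obtain
$a(j^2-l^2)+2s(l^2+l+j)=0$, which is impossible since $\deg a<\deg s$.

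So $\deg a=\deg c$. The point $(a,b,c)$ lies on the irreducible quadric
$(c-a-b)^2=4(ab+1)$ and, by \eqref{eq:euler}, on a plane over $k$. Hence
$k(a,b,c)$ has transcendence degree one, and $j,l$ are finite by
Lemma~\ref{lem:finite}. Lemma~\ref{lem:growth}(i) gives
\[
 \deg d=\deg w_{\operatorname{sgn}j}+2(|j|-1)\deg c,\qquad
 0\leq\deg w_{\operatorname{sgn}j}\leq\deg c,
\]
and likewise for $l$. Thus $|j|=|l|$, a contradiction.
\end{proof}

\subsection{Triples with a constant}

Now let $a,e\in k$. Write $ae+1=h^2$ and $ce+1=v^2$. As $b$ and $e$ are
neighbours in an $(a,c)$-chain, we may choose signs so that
\begin{equation}\label{eq:bt}
 b=a+c+e+2ace+2hsv,\qquad t=sv+ch,
\end{equation}
and so that $v=s$ if $e=a$.

\begin{lemma}\label{lem:constseeds}
The seed of the first chain is constant, and the seed of the second is
$0$, $a$ or $e$.
\end{lemma}

\begin{proof}
This is clear for an odd chain. So it suffices to show that
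$d_0\in\{0,a,e\}$ if $d_0$ exists. If the first chain is odd, use
Lemma~\ref{lem:residue}. If the second is odd, then
$z\equiv\pm t\equiv\pm sv$. Lemma~\ref{lem:const}(i) gives
$e\in\{0,a\}$, and so $d_0\in\{a,0\}$. If both are even and
$d_0\neq0,a$, then the quadruple $\{a,b,c,d_0\}$ has exactly two
elements of largest degree. It is regular by Lemma~\ref{lem:gap}, so
$d_0=e$.
\end{proof}

\begin{proposition}\label{prop:oneconst}
No counterexample has $\deg b=\deg c$ and $a\in k$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:constseeds} and~\ref{lem:finite}, the indices are
finite. Let $g$ be the seed of the first chain, and put
$\omega=sx_0z_0$ in that chain. Lemmas~\ref{lem:cong}
and~\ref{lem:growth}(ii), with \eqref{eq:gap}, give
\begin{equation}\label{eq:first}
 d\equiv g+aj^2+2j\omega,\qquad \deg d=|j|\deg c,\qquad |j|\geq3.
\end{equation}
Since $a$ and $e$ are neighbours in a $(b,c)$-chain, the second chain
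can be reindexed in one of two ways.

(A) We have $e\neq0$, $\{w_{-1},w_0\}=\{a,e\}$ and $d=w_n$ with
$n\geq1$. Then $|j|=2n$ by Lemma~\ref{lem:growth}(i), so $n\geq2$. Also
\[
 d\equiv w_{-1}n^2+w_0(n+1)^2+2n(n+1)hsv.
\]

(B) We have $w_0=0$ and $d=w_l$. Then $|j|\leq2|l|-1$ by
\eqref{eq:recurrence}, so $|l|\geq2$. Also
\[
 d\equiv bl^2+2lt\equiv(a+e)l^2+2l(hl+1)sv.
\]

Each of these residues of $d$ has degree at most $\deg c$, so it
differs from the one in \eqref{eq:first} by an element of $kc$.

\smallskip
\noindent\emph{The case $e\neq a$.} Here $sv\notin k(c)$. In (A) we are
in (Q), by Lemma~\ref{lem:const}(i). If $h\neq0$, then
Lemma~\ref{lem:const}(iii) gives $g=e$ and $|j|=n(n+1)$, whence $n=1$.
So $h=0$. Then $\omega\in k(c)$, so $g=-1/a=e$ and $\omega=0$. We get
\[
 w_{-1}n^2+w_0(n+1)^2=e+4an^2.
\]
Thus $a/e$ equals $(n+2)/(3n)$ or $(n+1)/(3n+1)$. Since $a/e=-a^2\in A$,
this contradicts (Q1).

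In (B), note that $h$ is an integer if it is rational. This follows
from (Q1) in (Q), and from $e=0$ in (P). Hence $hl+1\neq0$.
Lemma~\ref{lem:const}(iii) gives $g=e$ and $\pm jh=l(hl+1)$. So $h$ is
a nonzero integer, and
\[
 2|l|-1\geq|j|=|l|\,|l+1/h|\geq|l|(|l|-1).
\]
It follows that $|l|=2$, $|j|=3$ and $|h|=2$. Then $e\neq0$, and $d_0$
does not exist by Lemma~\ref{lem:residue}(iv). But $l$ is even, so
$z\equiv\pm1$, a contradiction.

\smallskip
\noindent\emph{The case $e=a$.} Put $\mu=a+h$, so that $1/\mu=h-a$ and
$\mu\neq\pm1$. By \eqref{eq:bt}, $b=\mu^2c+2\mu$ and $t=\mu c+1$. Hence
\[
 b\equiv2(a+h),\quad t\equiv1\pmod c,\qquad
 c\equiv2(a-h),\quad t\equiv-1\pmod b.
\]
In both (A) and (B), $d$ is congruent to a constant. So
$\omega\in k(c)$, and $g=a$ by Lemma~\ref{lem:const}(ii) and (Q2).

Since $d\in\OO$, we can repeat the choice of seeds and the argument
just given with $b$ and $c$ interchanged, all indices being finite from
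the start. Reversing the first chain if necessary, we obtain
\[
 d\equiv a(1+j^2)+2jh\pmod c,\qquad
 d\equiv a(1+j^2)+2\varepsilon jh\pmod b,
\]
with $\varepsilon=\pm1$. We compare these with \eqref{eq:cong} for the
second chain, modulo $c$ and modulo $b$.

In (A) this gives
\[
 2(a+h)n(n+1)=aj^2+2jh,\qquad 2(a-h)n(n+1)=aj^2+2\varepsilon jh.
\]
If $\varepsilon=1$, then $h=0$. For either sign, addition gives
$2n(n+1)=j^2=4n^2$. So $n=1$, a contradiction.

In (B) the terms $w_{\pm1}=(\mu\pm1)^2c+2(\mu\pm1)$ have degree
$\deg c$, so $|j|=2|l|-1$. The equations are
\begin{align*}
 2(a+h)l^2+2l&=a(1+j^2)+2jh,\\
 2(a-h)l^2-2l&=a(1+j^2)+2\varepsilon jh.
\end{align*}
Their sum gives $-2a(|l|-1)^2=(1+\varepsilon)jh$, so $\varepsilon=1$.
Their difference then gives $h=-1/l$. Thus $a$ is rational and
$1+a^2=h^2<1$, which is impossible.
\end{proof}

\section{Triples with one element of largest degree}\label{sec:unequal}

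In this section $\deg b<\deg c$. Then $a,b,s,t$ are small, $e\neq0$,
and $\deg c=\deg abe$.

\begin{lemma}\label{lem:even}
Suppose that both chains are even. Then $d_0\neq0$. If $ad_0\notin k$,
then $d_0$ is a regular root of $(a,b,c)$.
\end{lemma}

\begin{proof}
If $d_0=0$, then \eqref{eq:cong} gives the equality
$aj^2+2js=bl^2+2lt$. As in \cite[Section~6]{HT}, put
$D=bl^2-aj^2=2(js-lt)$. Multiplying by $js+lt$, we find
\[
 D(2c+js+lt)=2(j^2-l^2).
\]
The second factor is nonconstant. So $D=0$ and $j^2=l^2$, whence $a=b$,
a contradiction.

Now suppose that $ad_0\notin k$ and that $d_0$ is not a regular root.
Then $d_0\neq a,b$, and $\{a,b,c,d_0\}$ is an irregular quadruple. Put
\[
 M=\max\{\deg b,\deg d_0\}>0,\qquad M_0=\min\{\deg a,\deg d_0\}.
\]
Lemma~\ref{lem:gap} gives $\deg c\geq3M+2M_0$. For $p\in\{a,b\}$ let
$e_p$ be the lower root of $(p,d_0,c)$, and orient the $(p,c)$-chain so
that $w_{-1}=e_p$. Since $\deg e_p=\deg c-\deg pd_0$, the elements
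$e_p$ are small. So \eqref{eq:cong} gives
\begin{equation}\label{eq:even}
 je_a-le_b=aj(j+1)-bl(l+1)+(j-l)d_0.
\end{equation}
Write $u\sim u'$ if $\deg(u-u')<\deg u$. The right-hand side of
\eqref{eq:even} has degree at most $M$, while $\deg e_a\geq2M$. Hence
$je_a\sim le_b$, and $\deg a=\deg b$.

Let $z_0^2=cd_0+1$ and $G=aj(j+2)-bl(l+2)$. By \eqref{eq:roots},
$e_p\equiv c+d_0-p\pmod{z_0}$. So \eqref{eq:even} gives
$(j-l)c\equiv G\pmod{z_0}$, and therefore $z_0$ divides $Gd_0+j-l$.
Since
\[
 \deg z_0\geq\tfrac32M+M_0>M+M_0=\deg bd_0,
\]
we conclude that $Gd_0=l-j$.

If $j=l$, then $G=0$ and $j=-2$. Now \eqref{eq:recurrence} gives
$\deg d<3\deg c$, contrary to \eqref{eq:gap}. So $j\neq l$. Then
$G,d_0\in k$, and $a,b\notin k$. The other regular root of $(p,d_0,c)$
is $\sim4pd_0c$, so \eqref{eq:product} gives $4pd_0e_p\sim c$. Together
with $je_a\sim le_b$, this yields $la\sim jb$. As $G\in k$, it follows
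that $j^2(j+2)=l^2(l+2)$. This is impossible, because $n^2(n+2)$ is
strictly increasing on the nonzero even integers.
\end{proof}

\subsection{Triples with two constants}

\begin{proposition}\label{prop:twoconst}
No counterexample has $b\in k$.
\end{proposition}

\begin{proof}
Suppose that $a,b\in k$. We are then in (Q), and neither regular root
of $(a,b,c)$ is small. By Lemmas~\ref{lem:residue} and~\ref{lem:even},
the two seeds $g_a,g_b$ are constant. So the indices are finite by
Lemma~\ref{lem:finite}. By Lemma~\ref{lem:growth}(ii) and
\eqref{eq:gap}, we may take $j=l\geq3$. Let $\omega_a,\omega_b$ be the
values of $\rho x_0z_0$ in the two chains. Then
\[
 g_a-g_b+(a-b)j^2+2j(\omega_a-\omega_b)\in kc.
\]

We claim that $g_a=b$, $g_b=a$ and $\omega_a=\omega_b$. This follows
from Lemma~\ref{lem:const}(iii), unless $\omega_a,\omega_b\in k(c)$. In
that case Lemma~\ref{lem:const}(ii) gives $ag_a=bg_b=-1$ and
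$\omega_a=\omega_b=0$. Then $ab=-1$ by (Q3), and the claim holds again.
Hence $(a-b)(j^2-1)=0$, a contradiction.
\end{proof}

From now on $0<\deg b<\deg c$. Then $e$ is small, and $ae\notin k$.

\begin{lemma}\label{lem:types}
One of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Both chains are even, and $d_0=e$.
\item Both chains are even, and $d_0=a\in k$.
\item For some ordering $p,q$ of $a,b$, the $(p,c)$-chain is odd with
seed $0$, and the $(q,c)$-chain is even with seed $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second chain is even, or it is odd with seed $0$ and $d_0=b$. So
$d_0$ exists. If the first chain is odd, its seed is therefore $0$ or
$a$, and $d_0$ is $a$ or $0$, respectively. In particular the chains
are not both odd.

If exactly one chain is odd, we get (III), unless the first chain is
odd with seed $a\in k$ and the second is even with seed $0$. In that
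case \eqref{eq:cong} gives $bl^2+2lt\in k$, which is impossible since
$\deg t>\deg b$.

Let both chains be even. By Lemma~\ref{lem:even}, we get (I) or (II)
unless $a$ and $d_0$ are distinct nonzero constants. In that case the
regular roots of $(a,d_0,b)$ have degree $\deg b$. So $\{a,d_0,b,c\}$
is irregular, and $\deg c\geq3\deg b$. The lower root $e_b$ of
$(d_0,b,c)$ is then small, of degree at least $2\deg b$. By
\eqref{eq:cong}, with $x_0,z_0$ from the first chain,
\[
 d_0+aj^2+2jsx_0z_0\equiv bl(l+1)+(l+1)d_0-le_b.
\]
The right-hand side is small and nonconstant. This is impossible if
$x_0=0$, and it contradicts Lemma~\ref{lem:const}(i) if $x_0\neq0$.
\end{proof}

We refer to these cases as \emph{types} I, II and III. For an ordering
$p,q$ of $a,b$, index the $(q,c)$-chain through $e$ so that $w_0=e$ and
$w_{-1}=p$. Then
\begin{equation}\label{eq:echain}
 w_n\equiv(n+1)(e+nq)-np,
\end{equation}
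and for finite $n$ Lemma~\ref{lem:growth}(i) gives
\begin{equation}\label{eq:edegree}
 \deg w_n=\begin{cases}
 \deg e+n\deg qc,&n\geq0,\\
 \deg p+(|n|-1)\deg qc,&n<0.
 \end{cases}
\end{equation}

One configuration occurs in all three types.

\begin{lemma}\label{lem:special}
Suppose that $a\in k$ and $\deg e=\deg b$. Then $\deg c=2\deg b$, and
in \eqref{eq:edegree} the ratio $\deg w_n/\deg b$ equals $|2n+1|$ for
$q=a$. For $q=b$ it equals
\[
 \delta(n)=\begin{cases}3n+1,&n\geq0,\\-3n-3,&n<0.\end{cases}
\]
An $(a,b)$-chain has consecutive terms $f,e,c$ with $f\in k$. If
moreover $e\in k+kb$, then
\[
 e=a-a^{-1}-b,\qquad\text{or}\qquad
 e=\mu^2b+2\mu\ \text{ with }\ \mu-\mu^{-1}=2a.
\]
The second form holds whenever $a^2+1$ is a square.
\end{lemma}

\begin{proof}
The statements on degrees are immediate. The lower root $f$ of
$(a,b,e)$ is constant by Lemma~\ref{lem:descent}. We have
$e=a+b+f+2abf+2\omega$ with $\omega^2=(af+1)(ab+1)(fb+1)$. If
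$e\in k+kb$, then Lemma~\ref{lem:const}(ii) gives $af=-1$ in (Q) and
$f=a$ in (P). These give the two forms. In (Q), if $a^2+1$ is a square,
then $a^2=-1$, and the first form equals the second with $\mu=a$.
\end{proof}

\subsection{Type I}

\begin{proposition}\label{prop:I}
No counterexample is of type \textup{I}.
\end{proposition}

\begin{proof}
Here $j,l$ are even and nonzero. By \eqref{eq:echain},
\begin{equation}\label{eq:linear}
 (j-l)e=b(l^2+l+j)-a(j^2+j+l).
\end{equation}
This corresponds to the equality $H=0$ in \cite[Section~7]{HT}. If
$j=l$, then $j=-2$ and the quadruple is regular. So $j\neq l$.

Suppose that a coefficient on the right vanishes. Then the two indices
are $n$ and $-n^2-n$ for some $n$, and they are finite by
\eqref{eq:compare}. In both chains \eqref{eq:edegree} gives
\[
 (|i|-1)\deg c\leq\deg w_i<|2i+1|\deg c.
\]
Hence $n^2+n-1<|2n+1|$. This forces $n=-2$, and then $j=l$.

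Thus $e=\lambda_1a+\lambda_2b$ with $\lambda_1,\lambda_2\in k^\times$.
The two largest of $\deg a,\deg b,\deg e$ are then equal to $\deg b$.
By Lemma~\ref{lem:descent}, either $(a,b,e)$ is Euler or one of $a,e$
is constant. In both cases \eqref{eq:linear} shows that $k(a,b,e)$ has
transcendence degree one. As $c$ is algebraic over this field, $j$ and
$l$ are finite by Lemma~\ref{lem:finite}.

If $\deg a=\deg b$, then \eqref{eq:edegree} is the same function of $n$
in both chains. It is injective on even integers, because
$0\leq\deg a-\deg e<\deg ac$. This gives $j=l$.

Hence $\deg a<\deg b=\deg e$. Now $a,r,b$ have distinct degrees, so
$e\neq a+b\pm2r$. Thus $a\in k$, and Lemma~\ref{lem:special} applies.
It gives
\begin{equation}\label{eq:jl}
 |2j+1|=\delta(l),
\end{equation}
and either $\lambda_2=-1$ or $\lambda_1(\lambda_2-1)=4\lambda_2$. Note
that $l\neq-2$, since otherwise \eqref{eq:jl} gives $j=l$.

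If $\lambda_2=-1$, then $2j=-l^2$. So $l^2-1=\delta(l)$, whose only
even solution is $l=-2$. The other alternative reads
\begin{equation}\label{eq:phi}
 (l^2+2l+4)j^2+(5l^2+2l)j-3l^3-2l^2=0.
\end{equation}
By \eqref{eq:jl} we have $|j|\geq|l|$, so \eqref{eq:phi} implies
\[
 |j|\leq\frac{8l^2+4l}{l^2+2l+4}<10.
\]
Now \eqref{eq:jl} leaves $(j,l)=(-4,2)$, $(6,4)$, $(4,-4)$ and
$(-8,-6)$. At these pairs the left-hand side of \eqref{eq:phi} equals
$64$, $1312$, $640$ and $1024$, respectively.
\end{proof}

\subsection{Type II}

\begin{proposition}\label{prop:II}
No counterexample is of type \textup{II}.
\end{proposition}

\begin{proof}
Orient the first chain so that the even index $j$ is positive. Then
$d\equiv a(1+j^2)+2jh$, where $h^2=a^2+1$. Index the second chain as in
\eqref{eq:echain}. Then $d=w_n$ with $n$ odd and $n\neq-1$, and
\begin{equation}\label{eq:II}
 (n+1)(e+nb)=a(n+1+j^2)+2jh.
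\end{equation}
So $e+nb\in k$. Hence $c$ is algebraic over $k(b)$, and the indices are
finite by Lemma~\ref{lem:finite}. Lemma~\ref{lem:special} gives
$e=\mu^2b+2\mu$, with $\mu^2=-n$. Then $2\mu a=-(n+1)$ and
$2\mu h=\pm(n-1)$. Multiplying \eqref{eq:II} by $2\mu$, we obtain
\[
 (n+1)(j^2+1-3n)=\pm2j(n-1).
\]
Comparing the two expressions for $\deg d$ gives $2j=\delta(n)$.
According as $n>0$ or $n<0$, the last equation becomes
\[
 (j+1)(j^2-2j+2)=\pm2j(j-2)\qquad\text{or}\qquad
 j^2+2j+4=\pm(2j+6).
\]
Since $j$ is even, both fail modulo $4$.
\end{proof}

\subsection{Type III}

\begin{proposition}\label{prop:III}
No counterexample is of type \textup{III}.
\end{proposition}

\begin{proof}
Let $\tau^2=pc+1$. By Lemma~\ref{lem:cong}, in $A$ we have both
$z\equiv\pm(\tau+c)$ and $z\equiv\pm\tau$ modulo $2c$. As $\tau$ is
small and nonzero, $2$ is a unit of $A$. So we are in (P).

In this proof $l$ denotes the odd index of $d$ in the $(p,c)$-chain.
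Changing the sign of $\tau$ changes that of $l$. Index the
$(q,c)$-chain as in \eqref{eq:echain}. Then $d=w_n$, where $E=n+1$ is
even and nonzero. The two residues of $d$ give
\begin{equation}\label{eq:III}
 2l\tau=E(e+nq)-(n+l^2)p.
\end{equation}
Write $\{q,e\}=\{g,u\}$ with $\deg g\leq\deg u$. Then
\[
 E(e+nq)=Nu+(E^2-N)g,\qquad N\in\{E,nE\}.
\]
Also $\deg\tau=\deg p+\frac12\deg gu>\deg p$. We compare degrees in
\eqref{eq:III}. If $\deg g=\deg u$, then $p\in k$. If $\deg g<\deg u$,
then
\begin{equation}\label{eq:u}
 \deg u=\deg\tau=2\deg p+\deg g,
\end{equation}
and $p\notin k$. This leaves three cases.

\smallskip
\noindent\emph{The case $p\in k$.} Here $p=a$, $q=b$ and
$\deg e=\deg b$. By Lemmas~\ref{lem:growth}(ii) and~\ref{lem:special},
$2|l|=\delta(n)$. Since $l$ is odd,
\begin{equation}\label{eq:E}
 4\mid E,\qquad\text{or}\qquad E<0\ \text{ and }\ l=\pm3E/2.
\end{equation}
Consider the $(a,b)$-chain with $(w_0,w_1,w_2)=(f,e,c)$, and take
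$\tau=x_2$. By Lemma~\ref{lem:const}(i), $f\in\{0,a\}$.

If $f=0$, then $e=a+b+2r$ and $\tau=2ab+1+2ar$, for a suitable sign of
$r$. The coefficients of $b$ and $r$ in \eqref{eq:III} give
$4la=E^2=2E$. So $E=2$, contrary to \eqref{eq:E}.

If $f=a$, then $e=\mu^2b+2\mu$ and $\tau=2a\mu b+\mu+a$, where
$2a\mu=\mu^2-1$. The coefficients of $b$ and $1$ in \eqref{eq:III} give
\[
 (2l-E)(\mu^2-1)=E^2,\qquad (l^2+2l+E-1)(\mu^2-1)=4\mu^2(E-l).
\]
Eliminating $\mu$, we obtain
\[
 (l^2+2l+E-1)E^2=4(E^2-E+2l)(E-l).
\]
If $4\mid E$, this fails modulo $16$. If $l=-3E/2$, it becomes
$3E^2-16E+52=0$, which has no real root. If $l=3E/2$, it becomes
$(3E+2)(E+2)=0$. Then $E=-2$ and $\mu=0$, which is impossible.

\smallskip
\noindent\emph{The case $p,g\notin k$.} By \eqref{eq:u},
$\deg c=3\deg p+2\deg g$. Write \eqref{eq:III} as
\[
 N(u-p-g)=2l\tau+\Lambda,\qquad \Lambda\in kp+kg.
\]
Since $c$ is a regular root of $(p,g,u)$, \eqref{eq:product} gives
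$(u-p-g)^2\equiv4(pg+1)$. Hence
\[
 4l\tau\Lambda+\Lambda^2+4l^2\equiv4N^2(pg+1).
\]
Every term is small, so this is an equality. If $\Lambda\neq0$, the
first term has larger degree than all the others. If $\Lambda=0$, then
$pg\in k$. Both are impossible.

\smallskip
\noindent\emph{The case $p\notin k$, $g\in k$.} Here $\deg u=2\deg p$.
Two applications of Lemma~\ref{lem:descent} give a $(g,p)$-chain with
$w_0\in k$, $w_2=u$ and $w_3=c$. Again $w_0\in\{0,g\}$. Let
$\rho^2=gp+1$, and take $\tau=z_3$.

If $w_0=0$, we may take $x_0=z_0=1$. The recurrences give
\[
 \tau\in(4gp+1)\rho+k[p],\qquad u\in4(2gp+1)\rho+k[p].
\]
As $\rho\notin k(p)$, equation \eqref{eq:III} requires
$2l(4gp+1)=4N(2gp+1)$. This is impossible.

If $w_0=g$, we may take $z_0=\rho$. Put $\mu=g+x_0$, so that
$\mu^2-2g\mu=1$. Then
\[
 \tau=4g\mu p^2+(2g+3\mu)p+1,\qquad
 u=4g\mu^2p^2+4\mu(\mu+g)p+g+4\mu.
\]
The coefficients of $p^2$ and $1$ in \eqref{eq:III} give $N\mu=2l$ and
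$E^2g=-6l$. Therefore
\[
 1=\mu^2-2g\mu=\frac{4l^2}{N^2}+\frac{24l^2}{NE^2}.
\]
Let $\sigma\geq1$ be the common $2$-adic order of $E$ and $N$. The two
terms on the right have orders $2-2\sigma$ and $3-3\sigma$. Their sum
has positive order if $\sigma=1$, and negative order if $\sigma\geq2$.
So it cannot equal $1$.
\end{proof}

\section{A four-logarithm estimate}\label{sec:log}

It remains to verify the last condition in \eqref{eq:sequence}. We use
Matveev's theorem in the following form, in which $\operatorname{ht}$
denotes the absolute logarithmic height.

\begin{theorem}[{\cite{Matveev}; see \cite[Theorem~9.4]{BMS}}]
\label{thm:matveev}
Let $\alpha_1,\dots,\alpha_n$ be nonzero elements of a number field of
degree $D$ in $\mathbf C$. Let $b_1,\dots,b_n$ be integers with
$|b_i|\leq H$, and suppose that
$\Gamma=\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1\neq0$. If
$A_i\geq\max\{D\operatorname{ht}(\alpha_i),|\log\alpha_i|,0.16\}$, then
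\[
 \log|\Gamma|>-3\cdot30^{n+4}(n+1)^{5.5}D^2(1+\log D)(1+\log nH)
 A_1\cdots A_n.
\]
\end{theorem}

\begin{proposition}\label{prop:baker}
Let $\{a,b,c,d\}$ be a Diophantine quadruple in an imaginary quadratic
ring $\OO_K$, with $|a|\leq|b|\leq|c|\leq|d|$. Then $|c|\geq\sqrt2$ and
$\log|d|\ll(\log|c|)^4$, with an absolute implied constant.
\end{proposition}

\begin{proof}
If $a,b,c$ were units, then (Q3), which holds in $\OO_K$, would give
$ab=ac=-1$. So $|c|\geq\sqrt2$.

Write $ad+1=x^2$, $bd+1=y^2$, $cd+1=z^2$, and put
\[
 \xi,\tilde\xi=z\pm x\sqrt{c/a},\qquad
 \eta,\tilde\eta=z\pm y\sqrt{c/b}.
\]
Choose the signs of $x$ and $y$ so that $|\xi|,|\eta|\geq|z|\geq1$. Then
$|\tilde\xi|,|\tilde\eta|\leq2|c|/|z|$. We have
$\xi-\eta=\tilde\eta-\tilde\xi$, and this is nonzero because
$\xi\tilde\xi\neq\eta\tilde\eta$. Hence
\[
 0<|\xi/\eta-1|\leq4|c|/|z|^2.
\]

Put $T=\log|z|/\log|c|$. Lemma~\ref{lem:arch} gives $\xi=\xi_0\beta^j$,
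with $1\leq|\xi_0|\leq3|c|$, $|z_0|\leq3|c|$ and $|j|\ll T+1$. The
numbers $\xi_0$ and $\beta$ are roots of
\[
 aX^2-2az_0X+a-c\qquad\text{and}\qquad X^2-2sX+1,
\]
respectively. So their heights and principal logarithms are
$O(\log|c|)$. In the same way $\eta=\eta_0\gamma^l$, with the same
bounds.

Apply Theorem~\ref{thm:matveev} to
$\xi_0\eta_0^{-1}\beta^j\gamma^{-l}-1$, with $n=4$ and $D\leq8$. We
obtain $T\ll(\log|c|)^2\log(T+2)$, and so $T\ll(\log|c|)^3$. Since
$|d|\leq2|z|^2$, the result follows.
\end{proof}

Before proving the theorems, we pass from quintuples to quadruples.

\begin{lemma}\label{lem:quintuple}
Every element $u$ of a Diophantine quintuple belongs to an irregular
quadruple contained in the quintuple.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be the other elements, and suppose that all quadruples
containing $u$ are regular. Then $c,d$ are the regular roots of
$(a,b,u)$, and $b,d$ are those of $(a,c,u)$. Thus
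\[
 c+d=2(a+b+u)+4abu,\qquad b+d=2(a+c+u)+4acu.
\]
Subtracting gives $4au=-3$. By symmetry $4bu=-3$, so $a=b$, a
contradiction.
\end{proof}

Propositions~\ref{prop:euler}, \ref{prop:oneconst}
and~\ref{prop:twoconst}, together with Lemma~\ref{lem:types} and
Propositions~\ref{prop:I}--\ref{prop:III}, show that there is no
counterexample in either setting.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The first assertion says that there is no counterexample in (P).

By Lemma~\ref{lem:quintuple}, a quintuple would consist of an
exceptional quadruple $\{a,b,c,d\}$, with $a\in k$, and a fifth element
$u$. Then $u\notin k$, so $\{b,c,d,u\}$ is not exceptional and must be
regular. Since $\{b,c,d\}$ is Euler, $\deg u=3\deg b$. The regular
roots of $(a,b,c)$ have degree at most $2\deg b$. Hence $\{a,b,c,u\}$
is neither regular nor exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
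Suppose that irregular quadruples in imaginary quadratic rings have
arbitrarily large elements. By Proposition~\ref{prop:baker}, there is
then a sequence satisfying \eqref{eq:sequence}. It defines a
counterexample in (Q), which is impossible. This proves the bound $C$
for irregular quadruples, and Lemma~\ref{lem:quintuple} gives the same
bound for quintuples.

A nonreal element of $\OO_K$ has absolute value at least
$\frac12|\operatorname{disc}K|^{1/2}$. So only finitely many numbers of
absolute value at most $C$ lie in the union of the rings $\OO_K$, and
finiteness follows.

If $|\operatorname{disc}K|$ is large, then the elements of a quintuple
in $\OO_K$ and the ten square roots all lie in $\mathbf Z$. Two
elements of opposite signs would be $1$ and $-1$, and this pair has no
extension in $\mathbf Z$. After a change of sign we would therefore
have a quintuple of positive integers, and none exists by
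\cite[Theorem~1]{HTZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adzaga}
N.~Ad\v{z}aga,
\emph{On the size of Diophantine $m$-tuples in imaginary quadratic
number rings}, arXiv:1807.01896 (2018).

\bibitem{AFF}
N.~Ad\v{z}aga, A.~Filipin, and Z.~Franu\v{s}i\'c,
\emph{On the extensions of the Diophantine triples in Gaussian
integers}, Monatsh. Math. \textbf{197} (2022), 535--563.

\bibitem{AHS}
J.~Arkin, V.~E. Hoggatt, Jr., and E.~G. Straus,
\emph{On Euler's solution of a problem of Diophantus},
Fibonacci Quart. \textbf{17} (1979), 333--339.

\bibitem{BMS}
Y.~Bugeaud, M.~Mignotte, and S.~Siksek,
\emph{Classical and modular approaches to exponential Diophantine
equations I. Fibonacci and Lucas perfect powers},
Ann. of Math. (2) \textbf{163} (2006), 969--1018.

\bibitem{Dujella}
A.~Dujella,
\emph{There are only finitely many Diophantine quintuples},
J. Reine Angew. Math. \textbf{566} (2004), 183--214.

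\bibitem{DFP}
A.~Dujella, Z.~Franu\v{s}i\'c, and V.~Petri\v{c}evi\'c,
\emph{Formulas for Diophantine quintuples containing two pairs of
conjugates in some quadratic fields},
Period. Math. Hungar. \textbf{85} (2022), no.~2.

\bibitem{DF}
A.~Dujella and C.~Fuchs,
\emph{Complete solution of the polynomial version of a problem of
Diophantus}, J. Number Theory \textbf{106} (2004), 326--344.

\bibitem{DJ}
A.~Dujella and A.~Jurasi\'c,
\emph{On the size of sets in a polynomial variant of a problem of
Diophantus}, Int. J. Number Theory \textbf{6} (2010), 1449--1471.

\bibitem{DL}
A.~Dujella and F.~Luca,
\emph{On a problem of Diophantus with polynomials},
Rocky Mountain J. Math. \textbf{37} (2007), 131--157.

\bibitem{DP}
A.~Dujella and A.~Peth\H{o},
\emph{A generalization of a theorem of Baker and Davenport},
Quart. J. Math. Oxford Ser. (2) \textbf{49} (1998), 291--306.

\bibitem{FJ1}
A.~Filipin and A.~Jurasi\'c,
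\emph{A polynomial variant of a problem of Diophantus and its
consequences}, Glas. Mat. Ser. III \textbf{54} (2019), 21--52.

\bibitem{FJ2}
A.~Filipin and A.~Jurasi\'c,
\emph{Diophantine quadruples in $\mathbf Z[i][X]$},
Period. Math. Hungar. \textbf{82} (2021), 198--212.

\bibitem{Fr1}
Z.~Franu\v{s}i\'c,
\emph{On the extensibility of Diophantine triples $\{k-1,k+1,4k\}$ for
Gaussian integers}, Glas. Mat. Ser. III \textbf{43} (2008), 265--291.

\bibitem{Fr2}
Z.~Franu\v{s}i\'c,
\emph{On the extension of the Diophantine pair $\{1,3\}$ in
$\mathbf Z[\sqrt d]$}, J. Integer Seq. \textbf{13} (2010),
Article 10.9.6.

\bibitem{FM}
Y.~Fujita and T.~Miyazaki,
\emph{The regularity of Diophantine quadruples},
Trans. Amer. Math. Soc. \textbf{370} (2018), 3803--3831.

\bibitem{HT}
B.~He and A.~Togb\'e,
\emph{There are only finitely many irregular Diophantine quadruples},
arXiv preprint, October 2026.

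\bibitem{HTZ}
B.~He, A.~Togb\'e, and V.~Ziegler,
\emph{There is no Diophantine quintuple},
Trans. Amer. Math. Soc. \textbf{371} (2019), 6665--6709.

\bibitem{Matveev}
E.~M. Matveev,
\emph{An explicit lower bound for a homogeneous rational linear form in
the logarithms of algebraic numbers. II},
Izv. Math. \textbf{64} (2000), 1217--1269.

\bibitem{TsangYip}
K.~M. Tsang and C.~H. Yip,
\emph{An absolute bound for generalized Diophantine tuples over
polynomial rings}, arXiv:2607.01165 (2026).

\end{thebibliography}
\end{document}
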